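\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\bAC}{\overline{\AC}}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\newcommand{\Gap}{\operatorname{Gap}}

\begin{document}

\title{The hardness of approximating the acquaintance time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{acquaintance time, hardness of approximation, percolation, derandomization}
\subjclass{68Q17, 05C57, 05C80, 68R10}

\begin{abstract}
We prove that for every constant $t\ge2$ it is NP-hard to decide whether the acquaintance time $\AC(G)$ of a connected graph $G$ equals $1$ or is at least $t$. This confirms a conjecture of Benjamini, Shinkar and Tsur, who had shown that $\AC$ is hard to approximate within any factor below $2$. Assuming the randomized Exponential Time Hypothesis, we show that for large $t$ the time needed to solve this problem on $n$-vertex graphs is $\exp(n^{\Theta(1/t)})$. Under the same hypothesis, the problem is not NP-hard when $t=t(n)\to\infty$, but it still has no polynomial time algorithm when $t=c\ln n/\ln\ln n$ for a suitable constant $c>0$. The hard instances are percolated graphs in which the coin tosses are correlated so as to hide a one-round strategy.
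\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

This paper concerns a graph parameter due to Benjamini, Shinkar and Tsur~\cite{BST}. Suppose that one \emph{agent} stands on every vertex of a finite connected graph $G$. Two agents are \emph{acquainted} once they have stood on adjacent vertices at the same time. A \emph{round} consists of picking a matching of $G$ and exchanging the two agents on each of its edges. The least number of rounds in which all pairs can be acquainted is the \emph{acquaintance time} $\AC(G)$.

Angel and Shinkar~\cite{AS} proved that $\AC(G)=O(n^{3/2})$ for graphs on $n$ vertices, which is best possible. Binomial random graphs were treated by Kinnersley, Mitsche and Pra\l{}at~\cite{KMP} and by Dudek and Pra\l{}at~\cite{DP}, and random geometric graphs, with and without percolation, by M\"uller and Pra\l{}at~\cite{MP}. On the computational side, it was shown in~\cite{BST} that for every $t\ge1$ it is NP-hard to distinguish $\AC(G)\le t$ from $\AC(G)\ge 2t$. The same paper gives a randomized polynomial time algorithm that finds a strategy with $O(\ln n)$ rounds whenever $\AC(G)=1$. Its authors conjectured that it is NP-hard to distinguish $\AC(G)=1$ from $\AC(G)\ge t$, for every constant $t$. To our knowledge the factor $2$ has not been improved since.

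\bigskip

Here we prove this conjecture. Our lower bounds hold even for the \emph{helicopter acquaintance time} $\bAC(G)$ of~\cite{KMP,MP}, for which the agents may be permuted arbitrarily in each round. Clearly $\bAC(G)\le\AC(G)$, and $\bAC(G)\ge t$ says exactly that the edges of $K_n$ cannot be covered by $t$ copies of $G$.

\begin{theorem}\label{thm:np}
For every integer $t\ge2$, it is NP-hard to distinguish connected graphs with $\AC(G)=1$ from connected graphs with $\bAC(G)\ge t$. In particular, it is NP-hard to approximate $\AC$ or $\bAC$ within any constant factor.
\end{theorem}

The reduction behind Theorem~\ref{thm:np} is deterministic. If randomness is allowed then the graphs can be made much smaller, and $t$ may grow.

\begin{theorem}\label{thm:random}
There are a constant $C$ and a randomized algorithm which, given a $3$-CNF formula $\varphi$ with $m$ clauses and an integer $2\le t\le m$, outputs in time $m^{O(t)}$ a connected graph $G$ with $m\le |V(G)|\le m^{Ct}$ such that the following hold. If $\varphi$ is satisfiable then $\AC(G)=1$. Otherwise $\bAC(G)\ge t$ with probability at least $0.9$.
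\end{theorem}

This dependence on $t$ is matched by an algorithm.

\begin{theorem}\label{thm:alg}
There are a constant $C$ and a randomized algorithm which, given an $n$-vertex graph $G$ with $\AC(G)=1$ and an integer $t\ge C$, runs in time $\exp(O(n^{C/t}\ln^2n))$ and with probability at least $2/3$ finds a strategy that acquaints all agents in at most $t$ rounds.
\end{theorem}

Let $\Gap(t)$ be the problem of distinguishing $\AC(G)=1$ from $\AC(G)\ge t$. We use the randomized Exponential Time Hypothesis (see~\cite{IPZ}) in the following form: no bounded-error randomized algorithm decides the satisfiability of $3$-CNF formulas with $m$ clauses in time $2^{o(m)}$.

\begin{corollary}\label{cor:eth}
Assume the randomized Exponential Time Hypothesis. There is a constant $c>0$ such that:
\begin{enumerate}
\item for each fixed $t\ge2$, $\Gap(t)$ cannot be solved in time $\exp(O(n^{c/t}))$;
\item $\Gap(c\ln n/\ln\ln n)$ cannot be solved in polynomial time;
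\item if $t(n)\to\infty$, then $\Gap(t(n))$ is not NP-hard.
\end{enumerate}
The first two statements apply also to randomized algorithms.
\end{corollary}

Under this hypothesis, then, the $O(\ln n)$ rounds achieved in~\cite{BST} are optimal for polynomial time up to a factor $O(\ln\ln n)$, and the constant $t$ in Theorem~\ref{thm:np} cannot be replaced by a function tending to infinity.

\bigskip

Our starting point is the lower bound of M\"uller and Pra\l{}at~\cite[Section 5]{MP} on the helicopter acquaintance time of a percolated graph, which extends an argument from~\cite{KMP}. Given a strategy, they first find, without looking at the coin tosses, many \emph{important} pairs of agents, each with a fair chance of never meeting. These pairs supply so many trials that a union bound over all strategies succeeds. We keep this plan, but we correlate the coin tosses in such a way that every satisfying assignment of a given formula yields a one-round strategy. The main task is to show that important pairs still exist when the formula is unsatisfiable. Theorem~\ref{thm:random} then follows from the union bound. For Theorem~\ref{thm:np} we apply the union bound to a much smaller object, which can be found deterministically.

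Several other ingredients have a history. Grouping constraints along expander walks is a standard way of amplifying a gap; see for instance~\cite{AFWZ}. The need to defeat several assignments at once is the theme of covering complexity~\cite{GHS,DK}. The generic rules of Section~\ref{sec:np} are relatives of non-malleable two-source extractors~\cite{CG,CGL}, which Goldreich and Wigderson~\cite{GW} connected to the robust asymmetry of graphs. In particular, the device of using inner products to select a short fingerprint comes from~\cite{CGL}. Finally, Theorem~\ref{thm:alg} uses the sampling and linear programming method of Arora, Frieze and Kaplan~\cite{AFK}.

\section{Preliminaries}

We write $[t]=\{1,\dots,t\}$, and $\F_Q$ for the field with $Q$ elements. Constants hidden by $O_t(\cdot)$ may depend on $t$. A \emph{placement} is a bijection from the agents to the vertices. A strategy with $t-1$ rounds passes through $t$ placements, which we index by the \emph{times} $1,\dots,t$. Thus $\bAC(G)\ge t$ if, for any $t$ placements, some two agents are adjacent in none of them.

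We will use the following form of the PCP theorem, due to H\aa{}stad.

\begin{theorem}[\cite{Hastad}]\label{thm:pcp}
A $3$-CNF formula $\varphi$ can be transformed in polynomial time into a formula $\psi$, with three literals in each clause, such that $\psi$ is satisfiable if $\varphi$ is, and otherwise every assignment falsifies at least a tenth of the clauses of $\psi$.
\end{theorem}

The next lemma is Gillman's Chernoff bound for random walks~\cite{Gillman}, applied to the walks with $k$ vertices in the $8$-regular Margulis--Gabber--Galil expander on $M$ vertices (see~\cite[Section 8]{HLW}).

\begin{lemma}\label{lem:sampler}
There is a constant $c_0>0$ with the following property. Given a perfect square $M$ and $k\ge1$, one can list, in time polynomial in $M$ and $2^k$, a family $X$ of $M8^{k-1}$ sequences in $[M]^k$ such that for every $U\subseteq[M]$, all but at most $2e^{-c_0k}|X|$ members of $X$ have at least $(|U|/M-0.01)k$ entries in $U$.
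\end{lemma}

A sequence may be listed more than once, in which case its copies count as different members of $X$. We also need a standard fact about inner products.

\begin{lemma}\label{lem:ip}
If $U,U'\subseteq\F_Q^L$ and $|U||U'|>Q^{L+2}$, then every element of $\F_Q$ equals $\langle u,u'\rangle$ for some $u\in U$ and $u'\in U'$.
\end{lemma}

\begin{proof}
For each nontrivial additive character $\chi$ of $\F_Q$, the Cauchy--Schwarz inequality and Parseval's identity give $|\sum_{u\in U,u'\in U'}\chi(\langle u,u'\rangle)|\le(|U||U'|Q^L)^{1/2}$. Hence each value is attained at least $|U||U'|/Q-(|U||U'|Q^L)^{1/2}>0$ times.
\end{proof}

\section{The graph associated with a formula}\label{sec:graph}

Both reductions use the same construction. Let $t\ge2$, let $\varphi$ have $m$ clauses, and let $\psi$ be given by Theorem~\ref{thm:pcp}. By repeating all clauses equally often, we may assume that the number $M$ of clauses of $\psi$ is a perfect square with $\max\{m,t,6\}\le M\le(m+t)^{O(1)}$. There are at most $3M$ variables, and we regard their values as elements of $\F_2$. Put
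\[
\delta:=M^{-1100t},
\]
and let $k$ be the least integer such that
\begin{equation}\label{eq:k}
2t^2e^{-c_0k}\le\delta/2 .
\end{equation}
Note that $k=O(t\ln M)$.

\subsection{States, tests and rules}

Let $X$ be as in Lemma~\ref{lem:sampler}. We call its members \emph{types}, and view each type as a list of $k$ clauses. A type $x$ has $3k$ \emph{slots}, one for each literal in the list, and each slot \emph{carries} the variable of its literal. A vector $u\in\F_2^{3k}$ gives a value to each slot, and so satisfies or falsifies each of the $k$ clauses of $x$. Slots that carry the same variable need not receive the same value. For an assignment $z$, let $z_x\in\F_2^{3k}$ give the value $z(y)$ to each slot that carries the variable $y$.

A \emph{state} is an element of $\Sigma:=X\times\F_2^{3k}$, so $|\Sigma|=M^{O(t)}$. The additive group of all assignments acts on the states by $(x,u)+z:=(x,u+z_x)$. The \emph{orbit} of an ordered pair of states is
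\[
w(s,s'):=\{(s+z,s'+z): z\text{ an assignment}\},
\]
and $W$ denotes the set of all orbits. We have $|W|\le|\Sigma|^2$, and the orbits can be computed by linear algebra.

Two states $(x,u)$ and $(x,u')$ of the same type are \emph{far} if $u+u'$ falsifies at least $k/25$ of the clauses of $x$. They are \emph{near} otherwise. These definitions apply also when $u=u'$.

Let $J:=\lceil25\ln(2t^2)\rceil$. A \emph{test} consists of indices $j_1,\dots,j_J\in[k]$ and a set $Y\subseteq\F_2^{3J}$. Given a state $(x,u)$, let $\bar u\in\F_2^{3J}$ list the values of $u$ on the clauses of $x$ with indices $j_1,\dots,j_J$. The test \emph{accepts} $(x,u)$ if $\bar u\in Y$ and there is no $v\in Y$ for which $\bar u+v$ satisfies all these $J$ clauses. It is immediate that
\begin{equation}\label{eq:test}
\text{if $z$ satisfies $\psi$, then no test accepts both $s$ and $s+z$.}
\end{equation}
Let $\T$ be the set of all tests.

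Now let $S$ be a finite nonempty set of \emph{names}, and let $\rho:S\times S\times W\to\T$ be a function, which we call a \emph{rule}. The graph $G_\rho$ has $n_0:=|S||\Sigma|$ \emph{ordinary} vertices, namely the elements of $S\times\Sigma$. Two distinct ordinary vertices $(\xi,s)$ and $(\xi',s')$ are adjacent \emph{unless}
\begin{equation}\label{eq:nonedge}
\xi\ne\xi',\qquad \rho(\xi,\xi',w(s,s'))\text{ accepts }s,\qquad\text{and}\qquad \rho(\xi',\xi,w(s',s))\text{ accepts }s'.
\end{equation}
So each name is blown up into a clique, and the rule decides which edges between the cliques are deleted. We add three more vertices $o_1,o_2,o_3$ and join each of them to all other vertices, except that $o_1o_2$ is not an edge. They ensure that $G_\rho$ is connected and not complete.

\begin{lemma}\label{lem:yes}
If $\psi$ is satisfiable, then $\AC(G_\rho)=1$ for every rule $\rho$.
\end{lemma}

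\begin{proof}
Let $z$ satisfy $\psi$. Consider the involution that maps $(\xi,s)$ to $(\xi,s+z)$, fixes $o_1$, and exchanges $o_2$ and $o_3$. Vertices with the same name are adjacent, so it can be performed in one round. This acquaints the agents that started on $o_1$ and $o_2$. For two agents on non-adjacent ordinary vertices, the round changes neither their names nor their orbits, so the same tests apply before and after it. By~\eqref{eq:test} these tests reject the new states, and the agents are now adjacent.
\end{proof}

A \emph{random test} is obtained by choosing $j_1,\dots,j_J$ uniformly and putting each vector in $Y$ with probability $\theta:=8^{-J}$, all independently.

\begin{lemma}\label{lem:accept}
Let $1\le h\le t$, and let $s_1,\dots,s_h$ be states of the same type such that $s_i$ and $s_j$ are far for all $i,j\in[h]$. A random test accepts all of them with probability at least $(\theta/8)^h$.
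\end{lemma}

\begin{proof}
Write $s_i=(x,u_i)$. With probability at least $1-t^2e^{-J/25}\ge1/2$, each of the vectors $u_i+u_j$ falsifies one of the $J$ selected clauses. Given the indices, $Y$ equals $\{\bar u_1,\dots,\bar u_h\}$ with probability at least $\theta^h(1-\theta)^{1/\theta}\ge\theta^h/4$. When both events occur, all the states are accepted.
\end{proof}

\subsection{Structural lemmas needed for the unsatisfiable case}

Fix $t$ placements. An agent $\alpha$ is \emph{ordinary} if it stands on an ordinary vertex $(\xi_i(\alpha),s_i(\alpha))$ at every time $i\in[t]$. We call this sequence of vertices its \emph{trajectory}. For ordinary agents $\alpha,\beta$, put
\[
w_i(\alpha,\beta):=w(s_i(\alpha),s_i(\beta)).
\]
Observe that $w_i(\alpha,\beta)=w_j(\alpha,\beta)$ if and only if $w_i(\beta,\alpha)=w_j(\beta,\alpha)$, and that in this case each of the two agents has the same type at time $i$ as at time $j$.

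The pair $(\alpha,\beta)$ is \emph{important} if, for all $i,j\in[t]$ (possibly equal) with $w_i(\alpha,\beta)=w_j(\alpha,\beta)$, the states $s_i(\alpha),s_j(\alpha)$ are far and so are the states $s_i(\beta),s_j(\beta)$. This is a property of the two trajectories, and does not involve the rule. The following lemma is the heart of both reductions.

\begin{lemma}\label{lem:important}
Suppose that $\varphi$ is unsatisfiable. For any $t$ placements there are sets $A,B$ of ordinary agents, with $|A|,|B|\ge\delta n_0$, such that every pair in $A\times B$ is important.
\end{lemma}

\begin{proof}
There are at least $n_0-3t\ge n_0/2$ ordinary agents. Each of them partitions $[t]$ according to its type at each time. We start with a set $A=B$ of at least $n_0/(2t^t)$ ordinary agents that all induce the same partition, and we will shrink $A$ and $B$ repeatedly. Only pairs of times in the same part need attention.

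Let $I$ be a part and put $h:=|I|$. Say that $(i,j)\in I^2$ is \emph{dangerous} for $\alpha\in A$ if $s_i(\alpha)$ and $s_j(\alpha)$ are near, and $w_i(\alpha,\beta)=w_j(\alpha,\beta)$ for some $\beta\in B$. Dangerous pairs for agents of $B$ are defined symmetrically. Shrinking the sets creates no dangerous pairs, and we are done when none are left.

\begin{claim}\label{clm:step}
If $|A|,|B|\ge\delta n_0$, then we can shrink $A$ and $B$, each by a factor of at most $6M2^h$, so that every remaining agent of $A$ loses at least a hundredth of its dangerous pairs in $I^2$.
\end{claim}

\begin{proof}
Each agent under consideration keeps one type throughout $I$. The \emph{record} of one of its slots is the pair $(y,b)$, where $y$ is the variable carried by the slot and $b\in\F_2^I$ lists the values of the slot at the times in $I$. There are at most $3M2^h$ possible records. Call a record \emph{popular} if at least $|B|/(6M2^h)$ agents of $B$ have a slot with that record. Then fewer than $|B|/2$ agents of $B$ have a slot with an unpopular record.

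Call a variable $y$ \emph{decided} if it occurs in a popular record, and in that case choose one such record $(y,b(y))$. For the other variables put $b(y):=0$. Let $U_0$ be the set of clauses of $\psi$ that contain an undecided variable.

Every type occurs on the same number of vertices. So, by Lemma~\ref{lem:sampler} and~\eqref{eq:k}, for any set $U$ of clauses, all but at most $\delta n_0/(2t^2)$ of our agents have a type during $I$ with at least $(|U|/M-0.01)k$ entries in $U$. If $|U_0|\ge0.02M$, then at least half of the agents of $B$ would have a slot carrying an undecided variable, and hence a slot with an unpopular record. We conclude that $|U_0|<0.02M$.

For $i,j\in I$, let $U_{ij}$ be the set of clauses outside $U_0$ that are falsified by the assignment $y\mapsto b(y)_i+b(y)_j$. Since $\varphi$ is unsatisfiable, $|U_{ij}|\ge0.08M$. Therefore at least half of the agents of $A$ have a type with at least $0.07k$ entries in each of the $h^2$ sets $U_{ij}$.

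Let $\alpha$ be such an agent, write $s_i(\alpha)=(x,u_i)$ for $i\in I$, and let $(i,j)$ be dangerous for $\alpha$. The vector $u_i+u_j$ falsifies fewer than $0.04k$ clauses of $x$, so it satisfies at least $0.03k$ of the entries of $x$ that lie in $U_{ij}$. Each such entry has a slot whose record $(y,a)$ satisfies
\begin{equation}\label{eq:separate}
y\text{ is decided}\qquad\text{and}\qquad a_i+a_j\ne b(y)_i+b(y)_j .
\end{equation}
There are $3k$ slots in all. By averaging, $\alpha$ can choose a slot carrying a decided variable whose record satisfies~\eqref{eq:separate} for at least a hundredth of its dangerous pairs. (If it has no dangerous pairs, any slot of an entry in one of the sets $U_{ij}$ will do.)

At least $|A|/(6M2^h)$ agents choose slots with the same record $(y,a)$, and these agents form the new set $A$. The new set $B$ consists of the agents of $B$ that have a slot with the record $(y,b(y))$. Take $\alpha$ and $\beta$ from the new sets, and consider the sum of the values in these two slots. Both slots carry $y$, so this sum is constant on each orbit. At time $i\in I$ it equals $a_i+b(y)_i$. Hence~\eqref{eq:separate} implies $w_i(\alpha,\beta)\ne w_j(\alpha,\beta)$, and no pair $(i,j)$ satisfying~\eqref{eq:separate} is dangerous any longer.
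\end{proof}

Let $r_I:=\lfloor200\ln h\rfloor+1$, so that $h^2\cdot0.99^{r_I}<1$. We apply the claim $r_I$ times, and then $r_I$ times with the roles of $A$ and $B$ exchanged. Doing this for every part removes all dangerous pairs. We have $\sum_Ir_I\le200t$ and $\sum_I|I|r_I\le t(200\ln t+1)$. Since $M\ge\max\{t,6\}$, the sizes of the two sets never fall below
\[
\frac{n_0}{2t^t}\,(6M)^{-400t}\,2^{-2t(200\ln t+1)}\ \ge\ M^{-1100t}n_0=\delta n_0 .
\]
This justifies every application of the claim and proves the lemma.
\end{proof}

Two sequences of names are \emph{disjoint} if no name occurs in both. A name may occur several times within one sequence. Two trajectories are disjoint if their sequences of names are.

\begin{lemma}\label{lem:disjoint}
Let $A,B$ be sets of at least $\delta'n_0$ ordinary agents each, and let $K$ be a positive integer with $2Kt^2\le\delta'|S|$. Then we can choose $K$ agents from $A$ and $K$ agents from $B$ whose $2K$ trajectories are pairwise disjoint.
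\end{lemma}

\begin{proof}
At each time, each name is held by $n_0/|S|$ agents. So a chosen agent rules out at most $t^2n_0/|S|$ agents, itself included, and we can choose greedily.
\end{proof}

\section{The proof of Theorem~\ref{thm:random}}\label{sec:random}

We now run the union bound of~\cite{KMP,MP}. Put $p:=(\theta/8)^{2t}$, so that $1/p=t^{O(t)}$. Let $K:=M^{C't}$ for a large integer constant $C'$, and let $S$ be a set of $2Kt^2/\delta$ names. Then $\ln n_0=\ln K+O(t\ln M)$. As $t\le M$, we can fix $C'$, independently of $t$ and $M$, so that
\begin{equation}\label{eq:K}
pK\ge2t\ln n_0+3 .
\end{equation}
Let the entries of $\rho$ be independent random tests, and output $G_\rho$. This graph has at least $m$ and at most $M^{O(t)}=m^{O(t)}$ vertices, and it can be written down in time $m^{O(t)}$. By Lemma~\ref{lem:yes} it remains to consider an unsatisfiable $\varphi$.

Consider an important pair $(\alpha,\beta)$ of disjoint trajectories. By~\eqref{eq:nonedge}, they are never adjacent provided that, for every $i\in[t]$,
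\[
\rho(\xi_i(\alpha),\xi_i(\beta),w_i(\alpha,\beta))\text{ accepts }s_i(\alpha)
\quad\text{and}\quad
\rho(\xi_i(\beta),\xi_i(\alpha),w_i(\beta,\alpha))\text{ accepts }s_i(\beta).
\]
Group these $2t$ requirements according to the entry of $\rho$ that they involve. By disjointness, the requirements in one group all concern the same trajectory. They also involve the same orbit, so their states are far from each other and from themselves. Applying Lemma~\ref{lem:accept} to each group, we see that $\alpha$ and $\beta$ are never adjacent with probability at least $p$.

A \emph{configuration} is a list $\alpha_1,\dots,\alpha_K,\beta_1,\dots,\beta_K$ of pairwise disjoint trajectories in which all $K^2$ pairs $(\alpha_a,\beta_b)$ are important. There are at most $n_0^{2tK}$ configurations. Within one configuration, different pairs involve disjoint sets of entries of $\rho$. So, by~\eqref{eq:K}, the probability that in some configuration each of the $K^2$ pairs is adjacent at some time is at most
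\[
n_0^{2tK}(1-p)^{K^2}\le\exp\big[K(2t\ln n_0-pK)\big]\le e^{-3}<0.1 .
\]
By Lemmas~\ref{lem:important} and~\ref{lem:disjoint}, the trajectories arising from any $t$ placements include a configuration. Hence $\bAC(G_\rho)\ge t$ with probability at least $0.9$. \qed

\section{The proof of Theorem~\ref{thm:np}}\label{sec:np}

Throughout this section $t$ is fixed. We first isolate a property of random rules that suffices for the reduction, and show how to obtain it deterministically.

\subsection{Generic rules}

In this subsection $S$, $W$ and $\T$ are arbitrary finite nonempty sets. We call $\rho:S\times S\times W\to\T$ \emph{$K$-generic} if the following holds. Let $A$ and $B$ be families of at least $K$ sequences in $S^t$ each, all $|A|+|B|$ sequences being pairwise disjoint. Let $w,w'\in W^t$ and $f,f':W\to\T$ be arbitrary. Then there are $a\in A$ and $b\in B$ such that
\begin{equation}\label{eq:generic}
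\rho(a_i,b_i,w_i)=f(w_i)\quad\text{and}\quad\rho(b_i,a_i,w_i')=f'(w_i')\qquad\text{for all }i\in[t].
\end{equation}

The union bound of the previous section gives a construction in quasi-polynomial time.

\begin{lemma}\label{lem:core}
Given a set $\Lambda$ of size $N\ge2$, one can construct a $K$-generic function $\rho_0:\Lambda\times\Lambda\times\Lambda\to[2t]$, with $K=O_t(\ln N)$, deterministically in time $\exp(O_t(\ln^2N))$.
\end{lemma}

\begin{proof}
It suffices to treat families of size exactly $K$. There are at most $N^{2tK+2t}(2t)^{2t}$ ways to choose $A,B,w,w'$ and the relevant values of $f,f'$. Fix one, and let the entries of $\rho_0$ be independent and uniform. For each pair $(a,b)$ the equations~\eqref{eq:generic} are consistent, because $a$ and $b$ are disjoint, so they hold with probability at least $(2t)^{-2t}$. Different pairs involve disjoint sets of entries. Thus the expected number of choices for which all pairs fail is at most
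\[
N^{2tK+2t}(2t)^{2t}\exp\big[-K^2(2t)^{-2t}\big],
\]
which is less than $1$ for a suitable $K=O_t(\ln N)$.

Now fix the $N^3$ entries one at a time, never increasing the conditional expectation. That expectation is a sum of $\exp(O_t(\ln^2N))$ terms. Each term is a product of $K^2$ factors, each equal to $1$ or to $1-(2t)^{-r}$, where $r$ is the number of entries involved that are not yet fixed. So it can be computed in the stated time.
\end{proof}

To reach polynomial time, we apply Lemma~\ref{lem:core} to short fingerprints of the names.

\begin{lemma}\label{lem:generic}
Let $Q$ be a power of two that is sufficiently large in terms of $t$, and let $|W|,|\T|\le Q$. One can construct, deterministically in time $Q^{O_t(1)}$, a set $S$ whose size is a positive power of $Q$ and an $(|S|/Q)$-generic function $\rho:S\times S\times W\to\T$.
\end{lemma}

\begin{proof}
Define integers depending only on $t$ by
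\[
e_1:=1,\qquad L_l:=2e_l+3,\qquad e_{l+1}:=e_l+tL_l+2\qquad(1\le l\le3t),
\]
and put $L:=L_1+\dots+L_{3t}$ and $L_*:=tL+e_{2t+1}$. Let
\[
S:=\F_Q^{L_1}\times\dots\times\F_Q^{L_{3t}}\times\F_Q^{L_*}.
\]
For $l\in[3t]$, the $l$-th \emph{pointer} $\gamma_l(\xi,\xi')\in\F_Q$ of two names is the inner product of their $l$-th blocks. It is symmetric in $\xi$ and $\xi'$.

Let $\ell:=\log_2|S|=O_t(\ln Q)$, and let $q$ be a power of two with $\ell^2\le q\le2\ell^2$. Both the names and the elements of $W\times\F_Q^{2t}$ can be encoded injectively as binary strings of length $\ell$. We identify such a string $v$ with a polynomial over $\F_2$ of degree less than $\ell$, so that it has a value $v(c)$ at each $c\in\F_q$. Let $\Lambda:=\F_q^{2t}$, and let $\rho_0$ and $K$ be given by Lemma~\ref{lem:core}. Then $K=O_t(\ln\ln Q)$, and $\rho_0$ is found in time $\exp(O_t((\ln\ln Q)^2))$. For large $Q$ we have
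\begin{equation}\label{eq:large}
q^{2tK+1}\le Q/2\qquad\text{and}\qquad \ell\big((2tK)^2+(2t)^2\big)<q .
\end{equation}

Fix surjections $\lambda:\F_Q\to\T$ and $\kappa:\F_Q\to\F_q$. To define $\rho(\xi,\xi',w)$, write $\gamma_l=\gamma_l(\xi,\xi')$ and $c_i=\kappa(\gamma_{2t+i})$ for $i\in[t]$. Let the \emph{fingerprint} of a string $v$ be
\[
D(v):=\big(c_1,\dots,c_t,v(c_1),\dots,v(c_t)\big)\in\Lambda ,
\]
and set
\[
\rho(\xi,\xi',w):=\lambda(\gamma_j),\qquad\text{where}\quad j=\rho_0\big(D(\xi),D(\xi'),D(w,\gamma_1,\dots,\gamma_{2t})\big).
\]
In words, the first $2t$ pointers propose outputs, the last $t$ pointers determine the fingerprint, and $\rho_0$ selects one of the proposals. The table of $\rho$ can be computed in time $Q^{O_t(1)}$.

Let $A,B,w,w',f,f'$ be as in the definition of genericity, with $|A|,|B|\ge|S|/Q$. The \emph{$l$-history} of a sequence $a\in S^t$ is the list of the $l$-th blocks of $a_1,\dots,a_t$. The next claim lets us prescribe each pointer at one time of our choice.

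\begin{claim}\label{clm:steer}
Let $l\in[3t]$, $i\in[t]$ and $\gamma\in\F_Q$. If $|A|,|B|\ge Q^{-e_l}|S|$, then we can restrict each of $A$ and $B$ to its members with one particular $l$-history, so that afterwards $|A|,|B|\ge Q^{1-e_{l+1}}|S|$ and $\gamma_l(a_i,b_i)=\gamma$ for all $a\in A$, $b\in B$.
\end{claim}

\begin{proof}
Call an $l$-history \emph{common} in $A$ if at least $|A|/(2Q^{tL_l})\ge Q^{1-e_{l+1}}|S|$ members of $A$ have it. At least half of the members $a\in A$ have a common history. Their names $a_i$ are distinct, so the $l$-th blocks of these names take at least $Q^{L_l-e_l}/2$ values. The same holds for $B$. Since $(Q^{L_l-e_l}/2)^2=Q^{L_l+3}/4>Q^{L_l+2}$, Lemma~\ref{lem:ip} provides a history common in $A$ and a history common in $B$ whose $i$-th entries have inner product $\gamma$.
\end{proof}

We shrink $A$ and $B$ in three steps.

\smallskip
\emph{Step 1: the proposals.} Apply the claim for $l=1,\dots,2t$ in turn, so as to ensure that
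\begin{equation}\label{eq:proposals}
\lambda(\gamma_i(a_i,b_i))=f(w_i)\quad\text{and}\quad\lambda(\gamma_{t+i}(a_i,b_i))=f'(w_i')\qquad\text{for all }i\in[t].
\end{equation}
The first $2t$ histories are now constant on $A$ and on $B$. Therefore the strings
\[
v_i:=\big(w_i,\gamma_1(a_i,b_i),\dots,\gamma_{2t}(a_i,b_i)\big),\qquad
v_i':=\big(w_i',\gamma_1(a_i,b_i),\dots,\gamma_{2t}(a_i,b_i)\big)
\]
do not depend on $a\in A$ and $b\in B$.

\smallskip
\emph{Step 2: the teams.} Each family still has at least $Q^{1-e_{2t+1}}|S|=Q^{1+L+tL}$ members. Classify these by all $3t$ histories, and cut each class into ordered \emph{teams} of $K$ members. This leaves fewer than $KQ^{tL}$ members of each family over, and we discard them. So we can form at least $Q^{1-e_{2t+1}}|S|/(2K)$ couples, each consisting of a team from $A$ and a team from $B$, with no team used twice.

Distinct strings have equal values at fewer than $\ell$ points of $\F_q$. By~\eqref{eq:large}, each couple can therefore choose $c\in\F_q$ such that evaluation at $c$ is injective on the set of names occurring in the couple, and also on the set $\{v_1,\dots,v_t,v_1',\dots,v_t'\}$. Label the couple by $c$ together with the ordered list of the values at $c$ of its $2tK$ names. There are at most $q^{2tK+1}\le Q/2$ labels. We keep only the couples with the most frequent label, and from now on $c$ denotes the point in that label.

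We are left with $|A|,|B|\ge Q^{-e_{2t+1}}|S|$. Since all remaining couples have the same label, the following holds for \emph{any} remaining team of $A$ and \emph{any} remaining team of $B$:
\begin{equation}\label{eq:teams}
\text{names from different sequences among these $2K$ have different values at $c$.}
\end{equation}

\smallskip
\emph{Step 3: the fingerprints.} Apply the claim for $l=2t+1,\dots,3t$ in turn, so as to ensure that $\kappa(\gamma_{2t+i}(a_i,b_i))=c$ for all $i\in[t]$. Members of a team have the same histories, so each team is kept or discarded as a whole. Finally, replace each of $A$ and $B$ by one of its surviving teams.

\smallskip
The fingerprint map determined by $(a_i,b_i)$, or equally by $(b_i,a_i)$, is now the same for all $a\in A$ and $b\in B$. Call it $D_i$. Its $i$-th evaluation point is $c$, and a fingerprint includes its evaluation points. Hence, for all strings $v,v'$ and all $i,j\in[t]$,
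\begin{equation}\label{eq:finger}
D_i(v)=D_j(v')\quad\text{implies}\quad v(c)=v'(c).
\end{equation}
By~\eqref{eq:teams} and~\eqref{eq:finger}, the $2K$ sequences $(D_1(a_1),\dots,D_t(a_t))\in\Lambda^t$ with $a\in A\cup B$ are pairwise disjoint.

Let $g(i)$ be the least $j$ with $D_j(v_j)=D_i(v_i)$, and let $g'(i)$ be the least $j$ with $D_j(v_j')=D_i(v_i')$. These are functions of $D_i(v_i)$ and of $D_i(v_i')$ respectively. As $\rho_0$ is $K$-generic, there are $a\in A$ and $b\in B$ such that, for all $i\in[t]$,
\[
\rho_0\big(D_i(a_i),D_i(b_i),D_i(v_i)\big)=g(i),\qquad
\rho_0\big(D_i(b_i),D_i(a_i),D_i(v_i')\big)=t+g'(i).
\]
Fix $i$ and let $j=g(i)$. By~\eqref{eq:finger} and the choice of $c$ we have $v_j=v_i$. In particular $w_j=w_i$ and $\gamma_j(a_j,b_j)=\gamma_j(a_i,b_i)$. So~\eqref{eq:proposals} gives
\[
\rho(a_i,b_i,w_i)=\lambda(\gamma_j(a_i,b_i))=\lambda(\gamma_j(a_j,b_j))=f(w_j)=f(w_i).
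\]
In the same way, for $j=g'(i)$ we have $v_j'=v_i'$, and $\rho(b_i,a_i,w_i')=\lambda(\gamma_{t+j}(a_j,b_j))=f'(w_i')$. This proves~\eqref{eq:generic}.
\end{proof}

\subsection{The deterministic reduction}

We return to the orbits $W$ and tests $\T$ of Section~\ref{sec:graph}. Since $t$ is fixed, $|\Sigma|$, $|W|$, $1/\delta$ and $|\T|=k^J2^{8^J}$ are all bounded by polynomials in $M$. Choose a power of two $Q=M^{O_t(1)}$ that is large enough for Lemma~\ref{lem:generic} and satisfies
\[
Q\ge\max\big\{|W|,\ |\T|,\ 2t^2|\Sigma|^t/\delta\big\}.
\]
Take $S$ and $\rho$ from that lemma, and output $G_\rho$. This takes polynomial time. If $\varphi$ is satisfiable, then $\AC(G_\rho)=1$ by Lemma~\ref{lem:yes}.

Suppose that $\varphi$ is unsatisfiable, and consider any $t$ placements. Let $A,B$ be given by Lemma~\ref{lem:important}. Shrinking each set by a factor of at most $|\Sigma|^t$, we may assume that all agents of $A$ have the same states $s_1,\dots,s_t$, and that all agents of $B$ have the same states $s_1',\dots,s_t'$. Put $w_i:=w(s_i,s_i')$ and $w_i':=w(s_i',s_i)$.

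The pairs in $A\times B$ are important. So, by Lemma~\ref{lem:accept}, for each orbit $w$ there is a test $f(w)$ that accepts every $s_i$ with $w_i=w$, and a test $f'(w)$ that accepts every $s_i'$ with $w_i'=w$. By Lemma~\ref{lem:disjoint} with $\delta'=\delta/|\Sigma|^t$, we can choose $|S|/Q$ agents from each of $A$ and $B$ with pairwise disjoint trajectories. Since $\rho$ is $(|S|/Q)$-generic, the names of two of these agents satisfy~\eqref{eq:generic}. For these two agents~\eqref{eq:nonedge} holds at all $t$ times, so they are never adjacent. Hence $\bAC(G_\rho)\ge t$. \qed

\section{The proofs of Theorem~\ref{thm:alg} and Corollary~\ref{cor:eth}}

Let $G=(V,E)$ have $n$ vertices and $\AC(G)=1$. By increasing $C$, we may assume that $n$ is large. A one-round strategy is given by an involution $\sigma$ of $V$, unknown to the algorithm, such that each $v$ is equal or adjacent to $\sigma(v)$ and
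\begin{equation}\label{eq:sigma}
uv\in E\quad\text{or}\quad\sigma(u)\sigma(v)\in E\qquad\text{for all distinct }u,v\in V.
\end{equation}

\subsection{Two algorithmic lemmas}

We first show that helicopters can be simulated efficiently on $G$. Vertices of large degree and short paths between them are used in a similar way in~\cite{BST}, and the reduction to involutions is as in~\cite{ACG}.

\begin{lemma}\label{lem:route}
There is an absolute constant $R$ such that, given any permutation of $V$, one can find in polynomial time a sequence of at most $R$ rounds that performs it.
\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if its degree is at least $(n-1)/2$, and \emph{light} otherwise. By~\eqref{eq:sigma}, the degrees of $v$ and $\sigma(v)$ sum to at least $n-1$. So $G$ has a matching that pairs every light vertex with a heavy one, and we compute such a matching. Let $v^*$ be the partner of $v$ if $v$ is light, and let $v^*:=v$ if $v$ is heavy.

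Every permutation is a product of two involutions, so it suffices to exchange the agents within each of a collection of disjoint pairs $\{u,v\}$. The set $\{u,u^*,v,v^*\}$ of one pair meets the sets of at most two other pairs. Hence the pairs can be divided into $O(1)$ batches, each of at most $n/100$ pairs, so that these sets are disjoint within a batch.

We join the pairs of a batch, one after another, by vertex-disjoint paths with at most eight vertices. When we come to $\{u,v\}$, let $Z$ be the union of the earlier paths and of the sets of the later pairs. Then $|Z|\le0.08n$, and by induction $u,u^*,v,v^*\notin Z$. There are neighbours $a$ of $u^*$ and $b$ of $v^*$ outside $Z\cup\sigma(Z)$. By~\eqref{eq:sigma}, one of
\[
u,u^*,a,b,v^*,v\qquad\text{and}\qquad u,u^*,a,\sigma(a),\sigma(b),b,v^*,v
\]
is a walk in $G-Z$, once consecutive repetitions are removed. So breadth-first search in $G-Z$ finds a suitable path.

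The agents at the ends of such a path can be exchanged, with all others returned to their places, in at most $13$ rounds. We do this on all paths of the batch simultaneously.
\end{proof}

For $u,v\in V$, let $H(u,v):=1$ if $u$ and $v$ are distinct and non-adjacent, and $H(u,v):=0$ otherwise. The next lemma finds an approximate substitute for $\sigma$, by the method of~\cite{AFK}.

\begin{lemma}\label{lem:lp}
Given $0<\eta<1$, one can find, in time $\exp(O(\eta^{-1}\ln^2n))$ and with probability at least $0.9$, a set $U\subseteq V$ with $|U|\ge n/2$ and an injection $\pi:U\to V$ such that
\[
\sum_{u,v\in U}H(u,v)H(\pi(u),\pi(v))\le10\eta n^2 .
\]
\end{lemma}

\begin{proof}
For $u,u'\in V$ let $P(u,u'):=\{v:H(u,v)H(u',\sigma(v))=1\}$. By~\eqref{eq:sigma}, $P(u,\sigma(u))$ is empty. A random choice shows that some set $Z$ of at most $\lceil3\eta^{-1}\ln n\rceil$ vertices meets every $P(u,u')$ of size more than $\eta n$.

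We try all possibilities for $Z$ and for the restriction of $\sigma$ to $Z$. Given a guess, call $(u,u')$ \emph{allowed} if, according to the guess, $P(u,u')\cap Z=\emptyset$. Using linear programming, we look for a doubly stochastic matrix $(\mu_{uu'})$ that is supported on the allowed pairs and satisfies
\[
\sum_{v,v'\in V}H(u,v)H(u',v')\mu_{vv'}\le\eta n\qquad\text{for every allowed }(u,u').
\]
For the correct guess, the permutation matrix of $\sigma$ is a solution.

Take any solution for any guess. Choose $\pi(u)=u'$ with probability $\mu_{uu'}$, independently for all $u\in V$. The sum $\sum_{u,v\in V}H(u,v)H(\pi(u),\pi(v))$ has expectation at most $\eta n^2$. A vertex $u'$ lies outside the image of $\pi$ with probability $\prod_u(1-\mu_{uu'})\le1/e$. By Markov's inequality, with probability at least $1-0.1-2/e>0.16$ the sum is at most $10\eta n^2$ and the image has at least $n/2$ elements. We make twenty attempts. After a successful one, we let $U$ contain one preimage of each element of the image.
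\end{proof}

\subsection{The proof of Theorem~\ref{thm:alg}}

Let $C\ge120R$. We may assume that $t\le n$, since otherwise we can replace $t$ by $n$. Put $r:=\lfloor t/(20R)\rfloor\ge t/(40R)$ and $\eta:=1/\lceil50n^{3/r}\rceil$. We apply Lemma~\ref{lem:lp}, which takes time $\exp(O(n^{C/t}\ln^2n))$, and extend $\pi$ to a permutation of $V$.

The set $U$ may not hold all the agents, so, as in~\cite{MP}, we split them into groups and treat two groups at a time. Take five groups of size at most $\lceil n/5\rceil$. For each of the ten unions of two groups, repeat the following $r$ times: move the agents of the union to $U$ according to a uniformly random injection, and then perform $\pi$. By Lemma~\ref{lem:route}, this takes at most $20rR\le t$ rounds in all.

Every two agents lie in one of the unions. A given repetition for that union fails to make them adjacent with probability at most
\[
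\frac{10\eta n^2}{|U|(|U|-1)}\le50\eta\le n^{-3/r},
\]
independently of the other repetitions. So some pair remains unacquainted with probability at most $n^2\cdot n^{-3}$. The algorithm therefore succeeds with probability at least $0.9-1/n\ge2/3$. \qed

\subsection{The proof of Corollary~\ref{cor:eth}}

Let $C\ge1$ serve in both Theorem~\ref{thm:random} and Theorem~\ref{thm:alg}, and put $c:=1/(2C)$. The graph in Theorem~\ref{thm:random} satisfies $n^{c/t}\le\sqrt m$. So an algorithm as in (1) would decide satisfiability in time $2^{O(\sqrt m)}$, contrary to the hypothesis.

For (2), apply Theorem~\ref{thm:random} with $t=\lceil\sqrt m\,\rceil$. The reduction takes time $2^{o(m)}$, and for large $m$ we have
\[
\frac{\ln n}{\ln\ln n}\le\frac{Ct\ln m}{\ln(Ct\ln m)}\le2Ct,
\]
that is, $t\ge c\ln n/\ln\ln n$. A polynomial time algorithm would thus decide satisfiability in time $2^{o(m)}$.

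For (3), suppose that satisfiability reduces to $\Gap(t(n))$ in polynomial time, and that the graphs produced have at most $m^a$ vertices, where $a\ge1$. Let $t_0:=\lceil2aC\rceil$. Graphs with $t(n)\le t_0$ have bounded size. On all other graphs we can solve $\Gap(t(n))$ by running the algorithm of Theorem~\ref{thm:alg} with parameter $t_0$ and checking the strategy it returns. This decides satisfiability in time $\exp(O(\sqrt m\ln^2m))$, again contrary to the hypothesis. \qed

\section{Conclusion and further work}

We have shown that the acquaintance time is NP-hard to approximate within any constant factor, and that under the randomized Exponential Time Hypothesis the complexity of $\Gap(t)$ is $\exp(n^{\Theta(1/t)})$ for large constant $t$. For polynomial time algorithms a factor $\ln\ln n$ remains undecided. By Theorem~\ref{thm:alg}, quasi-polynomial time is enough to reach $\ln n/\ln\ln n$ rounds.

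\begin{problem}
Is there a polynomial time algorithm that finds a strategy with $o(\ln n)$ rounds on every $n$-vertex graph with $\AC(G)=1$?
\end{problem}

Our deterministic reduction produces much larger graphs than the randomized one. A positive answer to the next question would give the lower bounds of Corollary~\ref{cor:eth}, for deterministic algorithms, under the deterministic Exponential Time Hypothesis.

\begin{problem}
Can the reduction of Theorem~\ref{thm:random} be carried out deterministically in time $m^{O(t)}$?
\end{problem}

\end{document}
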